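# Changes of units as the only degeneracy of inflationary correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disformal transformation acts on a model of inflation as a change of the units of length and time, and so leaves its correlators unchanged. We prove the converse. Consider two single-field models in the quadratic beyond-Horndeski class, with arbitrary time-dependent couplings and a common final stage. If their tree-level scalar and tensor correlators agree, one model is a disformal transform of the other, to all orders in perturbation theory. The proof uses no slow-roll expansion. Its main tool is the lensing of short gravitons by the scalar mode. We also show that the power spectra alone do not suffice.

## 1 Introduction

Different theories of inflation can predict the same primordial correlators. A well-known example concerns the speed of gravitational waves. It is a free function in the effective field theory (EFT) of inflation [1], but Creminelli et al. [2] showed that it can be set to one by a disformal transformation [3],

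$$
\tilde g_{\mu\nu}=\Omega^2\left(g_{\mu\nu}+(1-B^2)\,n_\mu n_\nu\right). \tag{1}
$$

Here $n_\mu$ is the unit normal to the slices of constant inflaton. Fumagalli, Mooij and Postma [4] interpreted (1), with time-dependent $\Omega$ and $B$, as a change of units valid at every order in perturbation theory. Invariance has also been established for nonlinear perturbations, for field-dependent transformations and for late-universe observables [5–8].

All of these results go from a transformation to an equality of observables. They leave open whether there are further degeneracies, and there is reason to suspect some. Distinct operators can give the same bispectrum [9]. Bordin et al. [10] found additional redefinitions that remove operators in a derivative expansion. De Rham and Tolley [11] recently constructed dualities between scalar theories with different second-order Lagrangians.

Work in the opposite direction has concentrated on the power spectra. Inverse scattering relates them to the background [12,13], and perturbative inversions relate them to the lowest EFT coefficients [14]. To our knowledge there is no uniqueness result for the interacting theory.

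In this paper we show that, in a large class of models, two theories have the same correlators **if and only if** they differ by a change of units. The implication in [4] thus becomes an equivalence, and we obtain a complete list of the functions that the correlators measure.

Section 2 defines the models, and section 3 uses (1) to bring them to a normal form. Section 4 states and proves the main result. Applications follow in section 5 and conclusions in section 6. The appendix collects estimates for the mode functions.

## 2 Set-up

We set the reduced Planck mass to one and work in unitary gauge:

$$
ds^2=-N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad h_{ij}=a^2e^{2\zeta}(e^\gamma)_{ij}, \tag{2}
$$

with $\gamma_{ii}=\partial_i\gamma_{ij}=0$. A *model* consists of an action

$$
S=\int dt\,d^3x\,N\sqrt h\left[A_2+A_3K+A_4\left(K^2-K_{ij}K^{ij}\right)+B_4R\right] \tag{3}
$$

and a flat FRW solution, defined up to a final time $t_e$. Here $K_{ij}$ and $R$ are the extrinsic and intrinsic curvature of the slices. The four coefficients are arbitrary smooth functions of $t$ and $N$.

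This is the beyond-Horndeski action [15] without its quintic term. It contains the EFT of [4] with all powers of $\delta g^{00}$, as well as k-inflation, kinetic braiding and quartic Horndeski theories.

Two models have a *common final stage* if their actions and backgrounds coincide on some interval $[t_1,t_e]$, however short. This expresses that inflation hands over to known physics. Hats will denote the second model.

### 2.1 The correlators

We consider the vacuum correlators of $\zeta$ and $\gamma$ at $t_e$. The late-time limit is treated in section 4.5.

The tree-level wavefunction is $e^{iI[\zeta,\gamma]}$. Here $I$ is the action of the solution that has the given values at $t_e$ and obeys the vacuum condition in the past [16]. Its Taylor coefficients $I_n$ are sums of tree diagrams. We take momenta for which no proper partial sum vanishes. To implement the $i\epsilon$ prescription we multiply all momenta by $\lambda$, with ${\rm Im}\,\lambda<0$, and take the boundary value at real $\lambda$ as a distribution.

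The tree-level correlators are generated by the Legendre transform of $2\,{\rm Im}\,I$. The action is parity even, and we use real polarization tensors. Knowing the correlators is then equivalent to knowing ${\rm Im}\,I_n$ for real momenta.

## 3 Disformal transformation

Combined with a relabelling $\tilde t(t)$, the transformation (1) reads

$$
\tilde h_{ij}=\Omega^2h_{ij},\qquad \tilde N\,d\tilde t=\Omega B\,N\,dt,\qquad \tilde N^id\tilde t=N^idt. \tag{4}
$$

We allow $\Omega=\Omega(t)$ and $B=B(t,N)$, with $\partial_N(BN)\neq0$. Lengths are rescaled by $\Omega$ and durations by $\Omega B$, so we call (4) a *change of units*.

It preserves the form (3), leaves $\zeta$ and $\gamma$ untouched, and maps solutions to solutions with the same action. It therefore preserves the correlators. So does adding a total derivative $\partial_t(c(t)\sqrt h)$, which changes the wavefunction by a phase.

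Assume that on the background

$$
A_4<0,\qquad B_4>0,\qquad \partial_N(NB_4)\neq0. \tag{5}
$$

Choose $\Omega^4=-4A_4B_4$, evaluated on the background, and $B=2B_4(t,N)/\Omega^2$. Choose $\tilde t$ so that the background lapse is one. The new coefficient of $R$ is exactly $1/2$. That of $K_{ij}K^{ij}-K^2$ is $-2A_4B_4/\Omega^4$, which equals $1/2$ on the background.

Drop the tildes, and write $N=1+\nu$ and $\delta K_{ij}=K_{ij}-Hh_{ij}$. A total derivative removes the background value of the coefficient of $\delta K$. The Friedmann equations fix the first two Taylor coefficients of the potential term. This leaves the *normal form*

$$
\begin{aligned}
S=\int dt\,d^3x\,\sqrt h\,\Big\{&N\Big[\tfrac12\big(R+K_{ij}K^{ij}-K^2\big)-3H^2-\dot H-\frac{\dot H}{N^2}\Big]\\
&+\sum_{\ell\ge1}\Big[\alpha_\ell\,\nu^{\ell+1}+\beta_\ell\,\nu^\ell\delta K+\tfrac12\sigma_\ell\,\nu^\ell\big(\delta K_{ij}\delta K^{ij}-\delta K^2\big)\Big]\Big\}.
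\end{aligned} \tag{6}
$$

It is specified by $a$ and the functions $\alpha_\ell,\beta_\ell,\sigma_\ell$ of time. Similar low-order reductions appear in [2,10].

Put $N^i=\partial_i\psi/a^2$, so that $\delta K=3\dot\zeta-3H\nu-\partial^2\psi/a^2$ at first order. The quadratic scalar Lagrangian takes the standard form [17,18]

$$
L=a^3\Big[-3\dot\zeta^2+\Sigma\nu^2+6\Theta\nu\dot\zeta+\frac{(\partial\zeta)^2+2(\dot\zeta-\Theta\nu)\partial^2\psi-2\nu\,\partial^2\zeta}{a^2}\Big], \tag{7}
$$

with

$$
\Theta=H+\tfrac12\beta_1,\qquad \Sigma=-3H^2-\dot H+\alpha_1-3H\beta_1. \tag{8}
$$

The constraints give

$$
\nu=\frac{\dot\zeta}{\Theta},\qquad \psi=-\frac{\zeta}{\Theta}+a^2\mathcal G\,\partial^{-2}\dot\zeta, \tag{9}
$$

and reduce (7) to $a^3[\mathcal G\dot\zeta^2-\mathcal F(\partial\zeta)^2/a^2]$, where

$$
\mathcal G=3+\frac{\Sigma}{\Theta^2},\qquad \mathcal F=\frac1a\frac{d}{dt}\Big(\frac a\Theta\Big)-1,\qquad c_s^2=\frac{\mathcal F}{\mathcal G}. \tag{10}
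$$

Let $d\tau=dt/a$, and let a prime denote $d/d\tau$. Scalar and tensor modes both obey $\partial_y(z^2\partial_yu)+k^2z^2u=0$, with

$$
\text{scalars: } dy=c_s\,d\tau,\quad z^2=a^2\sqrt{\mathcal{GF}};\qquad \text{tensors: } y=\tau,\quad z=a. \tag{11}
$$

We put $\tau=y=0$ at $t_e$, and define $U=\partial_y^2z/z$. Besides (5), we assume the following of every model.

1. The normal form expands and is stable: $H>0$, $\Theta\neq0$ and $\mathcal G,\mathcal F>0$. The speed $c_s$ lies between two positive constants.
2. Conformal time extends to $-\infty$, and $U$ is integrable for both types of mode.
3. Each of $a^{\pm1},\Theta^{-1},\mathcal G^{-1},\alpha_\ell,\beta_\ell,\sigma_\ell$, and each of its derivatives, grows at most like a power of $|\tau|$.

The last two conditions restrict only the far past. They hold, for example, if the model starts with power-law inflation.

Let $u_k$ be the solution that behaves as $e^{iky}/z$ in the past, normalized by $u_k(0)=1$. Put $v_k=zu_k/z(0)$ and $m(k)=\partial_yv_k(0)$. These functions are holomorphic for ${\rm Im}\,k<0$. For real $k\ne0$ we have $m(-k)=\overline{m(k)}$ and ${\rm Im}\,m\neq0$. The appendix also shows that every line of a tree diagram is bounded by

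$$
e^{-c\,|{\rm Im}\,k|\,|\tau-\tilde\tau|}\times(\text{powers of } |k|,\ 1+|\tau|,\ 1+|\tilde\tau|), \tag{12}
$$

where $\tau,\tilde\tau$ are its endpoints and $c>0$. For large $|k|$ this holds uniformly up to the real axis.

## 4 Equal correlators imply a change of units

**Main result.** *Consider two models that satisfy the above assumptions and have a common final stage. The following statements are equivalent.*

*(a) All their tree-level correlators of $\zeta$ and $\gamma$ agree.*

*(b) Their normal forms have the same $a(\tau)$, and the same $\alpha_\ell(\tau),\beta_\ell(\tau),\sigma_\ell(\tau)$ for every $\ell$.*

*(c) Up to a total derivative, and to all orders in the lapse perturbation, they are related by a change of units (4) that is the identity in the final stage.*

If the coefficients in (3) are analytic in $N$, the relation in (c) is exact near the background.

Composing the two maps to normal form shows that (b) implies (c). Section 3 showed that (c) implies (a). It remains to derive (b) from (a).

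We first recover the phase of the wavefunction. Next we transfer the equality to a family of neighbouring FRW solutions. On each of these we determine the couplings with $\ell=1$. Expanding along the family then gives all higher $\ell$.

### 4.1 From the correlators to the wavefunction

Fix $n$ real momenta, and let $D(\lambda)=I_n-\hat I_n$ after scaling them by $\lambda$. By (12), $D$ is holomorphic for ${\rm Im}\,\lambda<0$ (compare [19]). For some $M$ and all large $|\lambda|$ it obeys

$$
|D(\lambda)|\le C|\lambda|^M\left(1+|{\rm Im}\,\lambda|^{-M}\right). \tag{13}
$$

By (a), its boundary value is real for $\lambda>0$. The same holds for $\lambda<0$, because $D(-\bar\lambda)=\overline{D(\lambda)}$.

The reflection principle, which is valid for distributional boundary values [20], continues $D$ holomorphically to all large $|\lambda|$. Now $\log|D|$ is subharmonic and $\log|{\rm Im}\,\lambda|$ is locally integrable. Averaging the logarithm of (13) over unit discs therefore gives $|D|\le C'|\lambda|^M$. So $D$ has at most a pole at infinity, and it vanishes identically if it decays exponentially as $\lambda\to-i\infty$.

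The common final stage supplies this decay. For $n=2$, $D$ is proportional to

$$
m-\hat m=\int_{-\infty}^0dy\,(U-\hat U)\,v_k\hat v_k. \tag{14}
$$

The integrand vanishes near $y=0$, so the integral is exponentially small. Hence $m=\hat m$, and the lines of the two models coincide whenever both endpoints lie in the final stage.

For $n\ge3$, the contributions with all vertices in the final stage then cancel in $D$. Every other contribution has a vertex before $t_1$, joined to $t_e$ by a chain of lines. It is exponentially small by (12). We conclude that

$$
I_n=\hat I_n\qquad\text{for all } n \text{ and all } {\rm Im}\,\lambda<0. \tag{15}
$$

### 4.2 Neighbouring backgrounds

Let $X$ be a perturbative solution built from finitely many plane waves with bounded, possibly complex, momenta. We call these the long waves. We specify $X$ by its Cauchy data at $t_e$, namely $\zeta$, $\gamma$ and their conjugate momenta. These data have the same meaning in both models, and need not obey the vacuum condition.

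Solve backwards from $t_e$. By Gronwall's inequality and assumptions 1–3, each order of $X$ grows at most like $e^{C|\tau|}$. Its Fourier coefficients are meromorphic in the long momenta. Poles come only from the constraints, and occur where a partial sum of momenta has zero square.

Now add $r=2$ or $3$ short waves that decay in the past, with momenta $-i\mathbf s$ for large real $\mathbf s$. The last short momentum is adjusted to conserve momentum. If it belongs to a graviton, its polarization is adjusted with the transverse traceless projector.

Let $I_r[X]$ be the part of the on-shell action that is linear in each short wave. It is a sum of trees in which every line carries short momentum and $X$ is inserted at the vertices. At any fixed order in $X$, the decay (12) overcomes the growth of $X$ once the short momenta are large enough. So $I_r[X]$ is also meromorphic in the long momenta. We claim that, order by order,

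$$
I_r[X]=\hat I_r[\hat X]\quad\text{whenever } X \text{ and } \hat X \text{ have the same Cauchy data.} \tag{16}
$$

First take imaginary long momenta and let $X$ obey the vacuum condition. Then $I_r[X]$ is made of the coefficients $I_n$. The vacuum Cauchy data are the same in both models, since the conjugate momenta are derivatives of $I$. In this case (16) follows from (15).

Suppose that for general data the difference of the two sides of (16) starts at order $n\geq1$. This leading term is an $n$-linear form. By the previous paragraph it vanishes when each argument is a linear vacuum datum $(1,\mu(q_j))$. Here $\mu$, the ratio of conjugate momentum to amplitude, is a nonzero real multiple of $m$ plus a real even polynomial.

Write the long momenta as $\mathbf q_j=\rho_j\mathbf n_j$, with fixed real unit vectors $\mathbf n_j$ and fixed polarizations. Evaluated on vacuum data, the form is meromorphic in the region ${\rm Im}\,\rho_j<0$. It vanishes for imaginary $\rho_j$, and hence identically.

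Now let the $\rho_j$ become real. The pairs $(\rho_j,\mathbf n_j)$ and $(-\rho_j,-\mathbf n_j)$ describe the same real momentum, but give the data $(1,\mu)$ and $(1,\bar\mu)$. These span all Cauchy data, because ${\rm Im}\,\mu\neq0$. The choice can be made independently for each $j$. The form therefore vanishes, a contradiction that proves (16).

We apply (16) to the following data for the metric and its momentum at $t_e$:

$$
h_{ij}=a^2\delta_{ij},\qquad \pi^{ij}=\bar\pi^{ij}+\frac\eta2\sum_{b=1}^3\left(\delta^{ij}-\delta^i_b\delta^j_b\right)e^{iqx^b}. \tag{17}
$$

Here $\bar\pi^{ij}$ is the background value and $\eta$ is a formal expansion parameter. The metric is flat and $\partial_j\pi^{ij}=0$, so the momentum constraint holds exactly. Each partial sum of momenta is $q$ times a nonzero vector of non-negative integers. No pole is therefore met for $q\neq0$.

To take $q\to0$, pass to the gauge $N^i=0$ for the long waves, by a spatial diffeomorphism that is the identity at $t_e$. This leaves $I_r[X]$ unchanged. It also preserves the exponential bound, since the diffeomorphism is obtained by integrating the shift.

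The Hamiltonian of (3) is algebraic in $N$. By (7), its second derivative with respect to $N$ on the background is proportional to $\Sigma+3\Theta^2=\mathcal G\Theta^2\neq0$. Hence $N$ can be eliminated algebraically. In the gauge $N^i=0$, Hamilton's equations are then polynomial in spatial momenta at each order, and every Fourier coefficient of $X$ is an *entire* function of $q$.

By the maximum principle, the bound $e^{C|\tau|}$ on the circle $|q|=1$ holds throughout the disc. The vertices are polynomial in these coefficients, and the short lines are regular at $q=0$. Dominated convergence thus allows the limit $q\to0$ in (16).

In this limit (17) becomes $\pi^{ij}=\bar\pi^{ij}+\eta\,\delta^{ij}$, which defines an FRW solution $X(\eta)$. We have shown that **$I_2$ and $I_3$ agree on the backgrounds $X(\eta)$ and $\hat X(\eta)$, to all orders in $\eta$**, for large imaginary momenta.

The homogeneous equations following from (7) are

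$$
\Sigma\nu+3\Theta\dot\zeta=0,\qquad a^3(\Theta\nu-\dot\zeta)=\text{constant}.
$$

The constant is a nonzero multiple of $\eta$. The lapse perturbation of $X(\eta)$ is therefore

$$
\bar\nu=\frac{C_0\,\eta}{a^3\Theta\mathcal G}+O(\eta^2),\qquad C_0\ne0. \tag{18}
$$

Its leading term never vanishes. Higher orders follow by quadratures, so they grow at most like powers of $|\tau|$.

### 4.3 The power spectra and graviton lensing

Bring each model to the normal form adapted to its solution $X(\eta)$. In this subsection $a,\Theta,\mathcal G,\mathcal F,y,z$ and the couplings refer to that normal form, and are formal power series in $\eta$. Estimates are understood coefficient by coefficient. The two changes of units coincide in the final stage, so $I_2$ and $I_3$ still agree.

**The power spectra.** Equality of $I_2$ gives $m=\hat m$, by holomorphy for all ${\rm Im}\,k<0$. We use Bennewitz's proof of the Borg–Marchenko theorem [21], which also works for power series.

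Let $\theta$ and $\varphi$ solve $\partial_y^2v+(k^2-U)v=0$ with initial data $(1,0)$ and $(0,1)$ at $y=0$. Then $v_k=\theta+m\varphi$, and at fixed $y$

$$
E(k)\equiv\varphi\hat\theta-\hat\varphi\theta=\varphi\hat v_k-\hat\varphi v_k. \tag{19}
$$

The first expression is even and entire in $k$, and of exponential type. The second is $O(1/k)$ on the rays $\arg k=-\pi/4$ and $-3\pi/4$, by the estimates in the appendix. The Phragmén–Lindelöf principle and Liouville's theorem give $E=0$.

Differentiating $\theta/\varphi=\hat\theta/\hat\varphi$ in $y$ yields $\varphi^2=\hat\varphi^2$, so $U=\hat U$. Since $z$ and $\hat z$ agree near $y=0$, they agree everywhere. For tensors and scalars respectively,

$$
a(\tau)=\hat a(\tau),\qquad z(y)=\hat z(y). \tag{20}
$$

We do not yet know that $y$ and $\hat y$ are the same function of $\tau$.

**Lensing.** The vertex with one scalar and two gravitons is

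$$
L_{\zeta\gamma\gamma}=\frac{a^3}{8}\Big[(3\zeta-\nu+\sigma_1\nu)\dot\gamma_{ij}^2-(\zeta+\nu)\frac{(\partial_k\gamma_{ij})^2}{a^2}-\frac{2}{a^2}\,\partial_k\psi\,\dot\gamma_{ij}\partial_k\gamma_{ij}\Big]. \tag{21}
$$

The terms without $\sigma_1$ are those of Einstein gravity; see [16] and eq. (39) of [18]. The $\sigma_1$ term follows from $\delta K_{ij}\delta K^{ij}\supset\dot\gamma_{ij}^2/4$. The couplings $\alpha_1,\beta_1$ add nothing, since $\sqrt h$ and $N\sqrt hK$ do not contain $\gamma$.

Give the gravitons momenta $\mathbf k_1,\mathbf k_2$ and mode functions $u_1,u_2$. Give the scalar momentum $\mathbf q=-\mathbf k_1-\mathbf k_2$, and put $\chi=\psi/a$. Up to a polarization factor, which can be chosen nonzero, $I_3$ equals

$$
\begin{aligned}
J=\int_{-\infty}^0d\tau\,a^2\big[&(3\zeta-\nu+\sigma_1\nu)\,u_1'u_2'+(\zeta+\nu)\,\mathbf k_1\!\cdot\!\mathbf k_2\,u_1u_2\\
&+\chi\,(\mathbf q\!\cdot\!\mathbf k_2\,u_1'u_2+\mathbf q\!\cdot\!\mathbf k_1\,u_1u_2')\big].
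\end{aligned} \tag{22}
$$

The scalar products are polynomials in $k_1,k_2,q$. So $J$ is holomorphic when these three variables lie independently in the lower half-plane. The equality $J=\hat J$ holds on an open set of imaginary values, and therefore on this whole domain.

Set $k_{1,2}=\pm\Lambda+\kappa/2$ with ${\rm Im}\,\kappa<-2$, and let $\Lambda\to+\infty$ at fixed $q$. To leading order,

$$
\mathbf k_1\!\cdot\!\mathbf k_2=-\Lambda^2,\qquad \mathbf q\!\cdot\!\mathbf k_2=-\mathbf q\!\cdot\!\mathbf k_1=\Lambda\kappa,\qquad u_{1,2}'=\pm i\Lambda u_{1,2},\qquad a^2u_1u_2=a(0)^2e^{i\kappa\tau}.
$$

Estimate (30) of the appendix justifies dominated convergence. After one integration by parts,

$$
\lim_{\Lambda\to\infty}\frac{J}{2a(0)^2\Lambda^2}=\chi(0)+\int_{-\infty}^0d\tau\,e^{i\kappa\tau}\,W,\qquad W=\zeta-\nu-\chi'+\tfrac12\sigma_1\nu. \tag{23}
$$

For $\sigma_1=0$, $W$ is minus the sum of the Bardeen potentials, the combination responsible for lensing.

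The value $\chi(0)$ is common to the two models. Uniqueness of the Laplace transform then gives $W=\hat W$ for all $\tau$ and $q$. Equation (9) and the mode equation imply $\dot\psi+H\psi+\nu+\zeta=0$. Hence

$$
W=2(\zeta+H\psi)+\tfrac12\sigma_1\nu=2\Big(1-\frac H\Theta\Big)\zeta+\Big(\frac{\sigma_1}{2\Theta}-\frac{2a^2H\mathcal G}{q^2}\Big)\dot\zeta. \tag{24}
$$

Now fix $\tau$, put $q=-is$, and let $s\to+\infty$. By (30), $\zeta$ behaves as $e^{sy}$ and $\dot\zeta$ as $s\,e^{sy}$. Thus

$$
W=s^d\,e^{sy(\tau)}\left[w+O(1/s)\right], \tag{25}
$$

where $w$ is a nonzero power series in $\eta$. The exponent is $d=1$ if $\sigma_1\neq0$, and $d=0$ if $\sigma_1=0$ but $\Theta\neq H$. Otherwise $d=-1$, and $w\neq0$ because $H\mathcal G\neq0$.

The error in (25) is holomorphic in a sector around the positive axis, so it may be differentiated in $s$. Insert (25) and its hatted version in the identity $\hat W\partial_sW-W\partial_s\hat W=0$. Dividing by the prefactors and taking $s\to\infty$ leaves

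$$
(y-\hat y)\,w\,\hat w=0.
$$

A product of nonzero power series is nonzero, so $y(\tau)=\hat y(\tau)$.

Together with (20), this shows that $c_s$, $\mathcal G$, $\mathcal F$ and the scalar mode function agree. The $1/q^2$ terms then cancel in $W-\hat W$. Since $\dot\zeta/\zeta$ grows like $s$, the remaining two coefficients in (24) must agree separately. This gives $\Theta=\hat\Theta$ and $\sigma_1=\hat\sigma_1$. Finally (8) and (10) give

$$
a=\hat a,\qquad \alpha_1=\hat\alpha_1,\qquad \beta_1=\hat\beta_1,\qquad \sigma_1=\hat\sigma_1 \tag{26}
$$

as functions of $\tau$, to all orders in $\eta$.

### 4.4 Beyond quadratic order

At $\eta=0$, equation (26) proves (b) for $a$ and for $\ell=1$. Suppose that the original normal forms agree for all indices below some $\ell\ge2$. Denote the differences at index $\ell$ by $\Delta\alpha_\ell,\Delta\beta_\ell,\Delta\sigma_\ell$.

The two Lagrangians first differ at order $\ell+1$ in the fields. The solutions $X(\eta)$ and $\hat X(\eta)$ therefore agree up to $O(\eta^\ell)$. So do the changes of units adapted to them, and the resulting conformal times.

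These changes of units are the identity up to $O(\eta)$. They mix the deviations of $\nu$ and $\delta K_{ij}$ from their values on $X(\eta)$ without adding constant terms. The leading differences of the adapted couplings are thus found by expanding the index-$\ell$ terms of (6) around the values $\bar\nu$ and $\overline{\delta K}$ on $X(\eta)$, both of which are $O(\eta)$. Up to $O(\eta^\ell)$,

$$
\begin{aligned}
\Delta\sigma_1(\eta)&=\ell\,\bar\nu^{\ell-1}\Delta\sigma_\ell,\\
\Delta\beta_1(\eta)&=\ell\,\bar\nu^{\ell-1}\Delta\beta_\ell,\\
\Delta\alpha_1(\eta)&=\binom{\ell+1}{2}\bar\nu^{\ell-1}\Delta\alpha_\ell+\binom\ell2\bar\nu^{\ell-2}\,\overline{\delta K}\,\Delta\beta_\ell.
\end{aligned} \tag{27}
$$

The left-hand sides vanish by (26), and the leading term of $\bar\nu$ is nowhere zero by (18). The first two lines give $\Delta\sigma_\ell=\Delta\beta_\ell=0$, and the third then gives $\Delta\alpha_\ell=0$. Induction on $\ell$ proves (b) and completes the proof of the main result.

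### 4.5 Late-time correlators

The result also holds for the frozen correlators at future infinity, if the common final stage is power-law inflation that continues forever. Choose any finite $t_e>t_1$. It suffices to recover (15) at $t_e$.

Let $f_k$ be the value at $t_e$ of the vacuum mode function normalized to one at future infinity. Suppose the coefficients $I_j$ at $t_e$ agree for $j<n$. The subsequent evolution is the same in both models, so their late-time $n$-point coefficients differ by

$$
(I_n-\hat I_n)\prod_{j=1}^n f_{k_j}. \tag{28}
$$

For $n=2$ the product is $f_k\hat f_k$, as follows from the constancy of the Wronskian.

Up to a constant, $1/f_k$ is the Wronskian of $v_k$ with the solution proportional to $k^{-p}\sqrt{y_\infty-y}\,J_p(k(y_\infty-y))$. Here $y_\infty$ is future infinity and $p$ is the Bessel index of the final stage. The Bessel asymptotics show that $f_k$ is holomorphic, nonzero and polynomially bounded for large $k$ in the lower half-plane.

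The argument of section 4.1 therefore applies to (28) and shows that it vanishes. Induction on $n$ gives (15).

## 5 Applications

### 5.1 Resilience of the power spectra

The main result separates what is a choice of units from what is observable. The tensor speed and the Planck mass can be given any time dependence. In contrast, the ratio of scalar to tensor speed, which is $c_s$ in the normal form, is fixed at every time. The case $\eta=0$ of section 4.3 shows that the two power spectra and $\langle\zeta\gamma\gamma\rangle$ already determine it, along with $a$, $\beta_1$ and $\sigma_1$.

To see what the spectra alone can do, note that (10) and (11) imply

$$
z^2dy=a^2\mathcal F\,d\tau,\qquad d(a/\Theta)=a^2d\tau+z^2dy. \tag{29}
$$

The EFT considered in [4] has $\beta_1=0$. Then $\Theta=H$ is known from the tensor spectrum, and (29) determines $y(\tau)$. Among such models the two spectra fix both $H$ and $c_s$.

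This fails once $\beta_1$ is allowed. Keep $a(\tau)$ and $z(y)$ fixed, and make any small smooth change of $y(\tau)$ inside a compact interval before $t_1$. Define $\mathcal F$ and $\Theta$ by (29), and put $\mathcal G=\mathcal F/y'^2$. All three are unchanged outside the interval, and (8) and (10) supply the corresponding $\alpha_1,\beta_1$.

We obtain a family of models, labelled by a free function, with exactly the same scalar and tensor spectra. Their normal forms differ, so no change of units relates them. The correlator $\langle\zeta\gamma\gamma\rangle$ distinguishes all of them.

### 5.2 Further comments on recent literature

On linear solutions, (9) and the mode equation give $\delta K=b(t)\nu+\dot\nu/c_s^2$ for a known function $b$. After integration by parts, $\nu^\ell\delta K$ is then proportional to $\nu^{\ell+1}$. For $\ell\geq2$, one can thus vary $\alpha_\ell$ and $\beta_\ell$ together without changing the $(\ell+1)$-point function. This is the type of redundancy discussed in [9,10], and it is why our proof does not simply proceed by the number of legs.

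The main result shows that higher correlators always lift this degeneracy. The redefinitions of [10] remain valid at a fixed order in derivatives. However, neither they nor the dualities of [11] can be completed to a new equivalence between models (3) with a common final stage. Any equivalence that is not a change of units must lead out of this class.

One can also let $\Omega$ depend on $N$. Invertible transformations of this kind generate degenerate higher-order theories of class Ia [22]. If they are trivial in the final stage, they do not affect the correlators at $t_e$. The main result therefore extends to all theories obtained from our models in this way, with $\Omega(t,N)$ allowed in statement (c).

Some condition like the common final stage is needed even for the spectra. The replacement $z\to z\,(1+c\int_0^y dy/z^2)$ preserves $U$ and $z(0)$, and hence the power spectrum at $t_e$. This is Wands' duality [23]. Fixing the final stage sets $c=0$.

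The use of wave interactions to recover what linear waves cannot is familiar from inverse problems in relativity [24], where the observer controls the sources. Here there is only the vacuum state, and analyticity supplies the missing experiments. The complex-momentum limit (23) is in the spirit of the method of Sylvester and Uhlmann [25].

## 6 Conclusions

For the models (3) with a given final stage, a change of units is the only way to alter the action without altering its tree-level predictions, apart from total derivatives. The functions $a,\alpha_\ell,\beta_\ell,\sigma_\ell$ of the normal form are a complete set of invariants, and the correlators determine each of them at all times.

This is a uniqueness statement for exact correlators at all momenta. It does not say how accurately the couplings can be inferred from noisy data. We have not treated loop corrections, several fields, or the quintic Horndeski term.

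## Appendix A: Mode functions

Since $U$ is integrable, the equation $\partial_y^2v+(k^2-U)v=0$ has a solution asymptotic to $e^{iky}$ in the past for every ${\rm Im}\,k\le0$, $k\neq0$. This Jost solution is holomorphic in the open half-plane and continuous up to the real axis.

It cannot vanish at $y=0$. For ${\rm Im}\,k<0$, a zero would make $k^2$ a Dirichlet eigenvalue of the positive operator $-z^{-2}\partial_yz^2\partial_y$. For real $k$, its Wronskian with its complex conjugate is nonzero, which also gives ${\rm Im}\,m\neq0$.

Write $v_k=e^{iky}g$, so that $\partial_y^2g+2ik\,\partial_yg=Ug$ and $g(0)=1$. Integrating in two ways gives

$$
\partial_yg(y)=\int_0^\infty dx\,e^{-2ikx}\,(Ug)(y-x),\qquad
2ik\,[g(y)-1]=\partial_yg(0)-\partial_yg(y)-\int_y^0Ug.
$$

Together these form an integral equation for $g$. For large $|k|$ with ${\rm Im}\,k\le0$ it is a contraction on bounded functions. Thus $g=1+O(1/k)$ and $\partial_yg=O(1)$.

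On the backgrounds $X(\eta)$, the higher coefficients of $U$ grow polynomially. For ${\rm Im}\,k\le-1$ and large $|k|$, the order-zero equation is also a contraction on functions bounded by any fixed power of $1+|y|$. Solving order by order in $\eta$ gives

$$
u_k=\frac{z(0)}{z}\,e^{iky}\left[1+O(1/k)\right],\qquad \partial_yu_k=ik\,\frac{z(0)}{z}\,e^{iky}\left[1+O(1/k)\right], \tag{30}
$$

with errors polynomially bounded in $y$.

In a sector around the negative imaginary $k$ axis, repeated differentiation of the formula for $\partial_yg$ shows that all $y$-derivatives of the errors are $O(1/k)$ as well. This justifies substituting the power series $y(\tau)$ in (25).

Volterra iteration from $y=0$ shows that $\theta$ and $\varphi$ are entire, even and of exponential type in $k$. It also gives $\varphi=O(e^{|y\,{\rm Im}\,k|}/k)$ for large $k$. At $\eta=0$ this bound is uniform in $y$, and at fixed $y$ it holds at each order in $\eta$.

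Up to a constant, the bulk propagator is $\varphi(y_>)\,v_k(y_<)/[z(y)z(\tilde y)]$, where $y_>$ and $y_<$ are the later and earlier endpoints. Since $c_s$ is bounded below, it obeys (12), as does the external line $u_k$. Lines of the lapse and shift are obtained from these through the constraints. This only adds derivatives, inverse powers of $k^2$ and terms local in time, none of which affects the estimates used above.

## References

1. C. Cheung, P. Creminelli, A. L. Fitzpatrick, J. Kaplan and L. Senatore, arXiv:0709.0293.
2. P. Creminelli, J. Gleyzes, J. Noreña and F. Vernizzi, arXiv:1407.8439.
3. J. D. Bekenstein, arXiv:gr-qc/9211017.
4. J. Fumagalli, S. Mooij and M. Postma, arXiv:1610.08460.
5. G. Domènech, A. Naruko and M. Sasaki, arXiv:1505.00174; Y. Watanabe, A. Naruko and M. Sasaki, arXiv:1504.00672.
6. H. Motohashi and J. White, arXiv:1504.00846.
7. M. Minamitsuji, arXiv:2104.03662.
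8. T. Chiba, F. Chibana and M. Yamaguchi, arXiv:2003.10633.
9. S. Renaux-Petel, arXiv:1107.5020.
10. L. Bordin, G. Cabass, P. Creminelli and F. Vernizzi, arXiv:1706.03758.
11. C. de Rham and A. J. Tolley, arXiv:2606.25154.
12. S. Habib, K. Heitmann and G. Jungman, arXiv:astro-ph/0409599.
13. J. Mastache and A. Hurtado, arXiv:2606.06900; C. F. Schmidt and S. Floerchinger, arXiv:2611.13871.
14. A. Durakovic, P. Hunt, S. P. Patil and S. Sarkar, arXiv:1904.00991.
15. J. Gleyzes, D. Langlois, F. Piazza and F. Vernizzi, arXiv:1404.6495.
16. J. Maldacena, arXiv:astro-ph/0210603.
17. T. Kobayashi, M. Yamaguchi and J. Yokoyama, arXiv:1105.5723.
18. X. Gao, T. Kobayashi, M. Shiraishi, M. Yamaguchi, J. Yokoyama and S. Yokoyama, arXiv:1207.0588.
19. S. Agüí Salcedo, M. H. G. Lee, S. Melville and E. Pajer, arXiv:2212.08009.
20. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, section 3.1.
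21. C. Bennewitz, Commun. Math. Phys. 218 (2001) 131.
22. M. Crisostomi, K. Koyama and G. Tasinato, arXiv:1602.03119; J. Ben Achour, D. Langlois and K. Noui, arXiv:1602.08398.
23. D. Wands, arXiv:gr-qc/9809062.
24. Y. Kurylev, M. Lassas, L. Oksanen and G. Uhlmann, arXiv:1406.4776.
25. J. Sylvester and G. Uhlmann, Ann. Math. 125 (1987) 153.
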